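\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Bogoliubov theory in a flat band]{Bogoliubov Theory in a Flat Band: \\ Order by Disorder on the Kagome Lattice}
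\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the ground state energy of bosons in the flat band of the kagome lattice to second order, in the thermodynamic limit, at large filling and weak coupling. Although the mean-field energy has exponentially many minimizers, we prove that quantum fluctuations select the $\sqrt3\times\sqrt3$ state, as predicted numerically in \cite{YCSZ}. On large boxes, ground states exhibit complete Bose-Einstein condensation at one of the two corners $\pm K$ of the Brillouin zone, and their density correlations are those of Bogoliubov theory. The main step is a representation of the zero-point energy which is reflection positive.
\end{abstract}
\maketitle

\section{Introduction}

We study a gas of $N$ bosons on the kagome lattice, with the sign of the hopping chosen so that the lowest Bloch band is flat. Let $v_1,v_2,v_3\in\R^2$ be unit vectors with $v_1+v_2+v_3=0$, and let $\bT$ be the triangular lattice they generate. We identify the sites of the kagome lattice with the edges of $\bT$. The site $e=(x,j)$ is the edge leading from $x_e=x$ to $x+v_j$, and it is located at the midpoint $m_e$ of this edge. Two sites are neighbours if they are sides of the same elementary triangle $\alpha$. For $L\in3\bN$, let $\Lambda$ be the set of the $3L^2$ sites modulo $L\bT$. The Hamilton operator, acting on $\ell^2_s(\Lambda^N)$, is
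\begin{equation}\label{eq:ham}
H_N=t\sum_\alpha A_\alpha^\dagger A_\alpha+\frac U2\sum_{e\in\Lambda}n_e(n_e-1),\qquad A_\alpha=\sum_{e\in\alpha}a_e,\qquad n_e=a_e^\dagger a_e ,
\end{equation}
with $t,U>0$. Up to the constant $2tN$, this is the Bose-Hubbard model with positive, or frustrated, nearest neighbour hopping. We denote its ground state energy by $E_N$, and we are interested in the limit $L\to\infty$ with $N/|\Lambda|\to\nu$.

The kinetic energy vanishes on all one-particle states which sum to zero on every triangle. These states form the flat band, which has dimension $L^2+1$. Hence the kinetic energy does not single out a condensate, and the mean-field approximation does not either. Its minimizers are the functions $\sqrt\nu\,\omega$ with
\begin{equation}\label{eq:col}
|\omega_e|=1\quad\text{for all } e,\qquad \sum_{e\in\alpha}\omega_e=0\quad\text{for all }\alpha .
\end{equation}
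Up to a global phase, they are the three-colourings of the kagome lattice by cube roots of unity, and their number is exponential in the volume \cite{Bax}. Writing $q_j=q\cdot v_j$ for $q\in\R^2$, let $K$ be a momentum with $K_j\equiv2\pi/3$ modulo $2\pi$, for $j=1,2,3$. Two particular solutions of \eqref{eq:col} are the $\sqrt3\times\sqrt3$ states
\[ \omega^\pm_e=e^{\pm iK\cdot x_e}. \]

For $\nu\leq1/9$, exact ground states of \eqref{eq:ham} can be built from particles localized on disjoint hexagons \cite{SHSRS,MM}. Rigorous results on pair formation just above the critical filling were obtained for related flat band models in \cite{Mie,FM}, and a three-dimensional model was recently treated up to its critical filling in \cite{HM}. At higher filling, what is known comes from approximate and numerical methods. Huber and Altman \cite{HA} predicted a supersolid for $\nu$ slightly above $1/9$. For large $\nu$, You, Chen, Sun and Zhai \cite{YCSZ} computed numerically the Bogoliubov zero-point energy of colourings of a lattice with $240$ sites, and concluded that the particles condense in $\omega^\pm$. Taking this condensate as a starting point, Julku, Bruun and T\"orm\"a \cite{JBT1,JBT2} found that its excitations and density correlations are governed by the geometry of the Bloch functions. The stability of flat band condensates within Bogoliubov theory has been studied further in \cite{Huh,HDPH}. In these works the choice among the mean-field minimizers remains a numerical matter, as is pointed out in \cite{HDPH}.

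In this paper, we prove the prediction of \cite{YCSZ} for the many-body problem, at weak coupling and on length scales that diverge in the limit we consider. Let $\Pi_\pm(q)$ be the projections in $\R^3$ onto the unit vectors $y_\pm(q)$ proportional to $(\sin(\pi/3\pm q_j/2))_{j=1,2,3}$, and let
\begin{equation}\label{eq:DS}
D(q)=\sqrt{1-(y_+(q)\cdot y_-(q))^2},\qquad \cS(q)=1-\frac{\Pi_+(q)+\Pi_-(q)}2+\frac{|\Pi_+(q)-\Pi_-(q)|}2 .
\end{equation}
Integrals over momenta are taken over the Brillouin zone, normalized to have measure one. Our first result determines the energy.

\begin{theorem}\label{thm:energy}
There is a constant $C>0$ with the following property. Let $t,U>0$ and $\nu\geq2$, assume that $\eps=U\nu/t\leq1$, and set $\delta=\nu^{-1/4}+\eps^{1/3}$. If $N/|\Lambda|\to\nu$ as $L\to\infty$, then
\begin{equation}\label{eq:energy}
\limsup_{L\to\infty}\Big|\frac{E_N}{|\Lambda|}-\frac{U\nu^2}2+\frac{U\nu}6\int\big(1-D(q)\big)\dd q\Big|\leq CU\nu\,\delta .
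\end{equation}
\end{theorem}

The second result describes the ground states. For $\ell\in3\bN$ and $x\in\bT$, let $W_x$ be the box of the $3\ell^2$ sites $(x+mv_1+nv_2,j)$ with $0\leq m,n<\ell$. The restrictions of $\omega^+$ and $\omega^-$ to $W_x$ are orthogonal. We denote by $\cN_x^\pm$ the number of particles in these two modes, and by $\Av_x$ the average over $x\in\bT/L\bT$.

\begin{theorem}\label{thm:bec}
Under the assumptions of Theorem \ref{thm:energy}, let $\langle\cdot\rangle$ be the expectation in any ground state of $H_N$.

{\rm(a)} With a universal constant $C$, we have, for every $\ell\in3\bN$,
\[ \liminf_{L\to\infty}\Av_x\frac{\langle\cN_x^++\cN_x^-\rangle}{3\nu\ell^2}\geq1-C\ell^2\delta^{2/3},\qquad \limsup_{L\to\infty}\Av_x\frac{\langle\cN_x^+\cN_x^-\rangle}{(3\nu\ell^2)^2}\leq C\ell^2\delta^{2/3}. \]

{\rm(b)} For any two sites $e=(x_e,i)$ and $f=(x_f,j)$, the quantity
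\[ \limsup_{L\to\infty}\Big|\Av_x\frac{\langle(n_{e+x}-\nu)(n_{f+x}-\nu)\rangle}\nu-\int e^{iq\cdot(m_e-m_f)}\cS_{ij}(q)\dd q\Big| \]
tends to zero as $\delta\to0$, uniformly in $t,U,\nu$ and in the choice of the ground states.
\end{theorem}

{\it Remark.} Part (a) says that, in boxes of side $\ell\ll\delta^{-1/3}$, almost all particles occupy one of the modes $\omega^\pm$, and that the two modes do not coexist. The function $D$ is the quantum distance of \cite{JBT1}, and $U\nu D(q)\simeq U\nu|q|/\sqrt6$ is the phonon dispersion predicted there. Our trial state has no kinetic energy, so that \eqref{eq:energy} also holds, with $\eps=0$, for the model projected onto the flat band. We do not prove long-range order at fixed $\nu$, nor do we identify the selected state when $\eps$ is of order one. We have not tried to optimize the exponents.

The proof has two parts. First, we show that $\omega^\pm$ minimize the zero-point energy per site among all colourings, and that defects have a positive cost. The zero-point energy is a nonlocal functional of the colouring, and there is no small parameter to expand in. We write it in terms of a Gaussian integral over two fields, one on the vertices and one on the triangles of $\bT$. This integral is reflection positive, and a chessboard estimate applies. Second, we reduce the many-body problem to this minimization. Since the condensate is not known in advance, we measure it, using a small fraction of the particles, and we expand the Hamiltonian around the outcome. All errors are proportional to the volume.

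In derivations of Bogoliubov theory \cite{Bog} such as \cite{Sei,FS}, the condensate is selected by the one-particle or mean-field energy, and the number of excitations is controlled by the kinetic energy, after localization if necessary. Neither is available here. Order by disorder was established with chessboard estimates \cite{FILS} in \cite{BCK,BCS}, for spin systems at positive temperature. There the Hamiltonian itself is reflection positive, whereas we use reflection positivity only for the zero-point energy. In this respect we are closer to Lieb's solution of the flux phase problem \cite{Lieb}. Expressing a zero-point energy as a trace norm is an idea that appears in Henley's work on the pyrochlore antiferromagnet \cite{Hen}. Our measurement of the condensate is a weak form of the joint measurement of Arthurs and Kelly \cite{AK}.

\section{Flat band formalism}

For functions $w$ on the sites, $\varphi$ on the vertices and $\chi$ on the triangles of $\bT$, we define
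\[ (Bw)_\alpha=\sum_{e\in\alpha}w_e,\qquad(\nabla\varphi)_{(x,j)}=\varphi_{x+v_j}-\varphi_x,\qquad(\tilde\nabla\chi)_e=\sum_{\alpha\ni e}\sgn(\alpha)\chi_\alpha , \]
where $\sgn(\alpha)=\pm1$ distinguishes the two orientations of the triangles. The one-particle kinetic energy in \eqref{eq:ham} is $th$, with $h=B^*B=\tilde\nabla\tilde\nabla^*$, and we have $B\nabla=0$. Let $P$ be the projection onto the kernel of $h$, and let $Q=1-P$. Both have real matrix elements. We use the same letters on the infinite lattice and on tori, and we identify functions on the sites with multiplication operators.

On Bloch waves $w_{(x,j)}=e^{ik\cdot(x+v_j/2)}y_j$, the operator $h$ acts as a $3\times3$ matrix $h(k)$. Its eigenvalues are $0$ and $3\pm\sqrt{9-\Delta(k)}$, where $\Delta(k)=\sum_j(2-2\cos k_j)$. For $k\neq0$, its kernel is spanned by the unit vector
\[ u_j(k)=2\Delta(k)^{-1/2}\sin(k_j/2), \]
which comes from $\nabla e^{ik\cdot x}$. The kernel of $h(0)$ is the plane $y_1+y_2+y_3=0$. We denote by $\tau$ the trace per site of a periodic operator on the infinite lattice, by $\tau_L=|\Lambda|^{-1}\tr$ the trace per site on the torus, and by $\|\cdot\|_2$ the corresponding Hilbert-Schmidt norms. The symbol $\Av$ always stands for a mean value over sites, vertices, triangles or strips.

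From now on $C,c>0$ are universal constants. Statements about the torus $\Lambda$ are meant for $L$ large enough, depending on $t,U,\nu$ and $\ell$. In particular, for fixed $0<\kappa\leq1$, the projection $P_\kappa=\mathbf 1(h\leq\kappa)$ satisfies
\begin{equation}\label{eq:dos}
\tau_L(P_\kappa-P)\leq C\kappa .
\end{equation}

It is convenient to replace $H_N$ by the non-negative operator
\begin{equation}\label{eq:K}
\cK=t\sum_\alpha A_\alpha^\dagger A_\alpha+\frac U2\sum_e(n_e-\nu)^2=H_N-U\Big(\nu-\frac12\Big)N+\frac{U\nu^2}2|\Lambda| .
\end{equation}
Let us explain what to expect. If $a_e=\sqrt\nu\,\omega_e+b_e$, with $\omega$ as in \eqref{eq:col}, then $n_e-\nu\simeq\sqrt\nu(\bar\omega_eb_e+\omega_eb_e^\dagger)$. For small $\eps$, the modes in the range of $Q$ are empty, and they contribute $\nu\tr Q$ to $\sum_e(n_e-\nu)^2$. The flat band parts of the operators $\bar\omega_eb_e+\omega_eb^\dagger_e$ have commutators $2i\Omega(\omega)_{ef}$, where
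\[ \Omega(\omega)=\im(\bar\omega P\omega) \]
is a real antisymmetric matrix (real and imaginary parts are taken entrywise). By the uncertainty principle, they contribute at least $\nu\tr|\Omega(\omega)|$. We therefore expect that
\begin{equation}\label{eq:heur}
\frac{\inf\cK}{|\Lambda|}\simeq\frac{U\nu}2\Big(\frac23+\min_\omega\tau_L|\Omega(\omega)|\Big).
\end{equation}

For $\omega=\omega^+$, the operators $\bar\omega P\omega$ and $\omega P\bar\omega$ are translation invariant, with symbols $\Pi_+(q)$ and $\Pi_-(q)$. The difference of these two projections has eigenvalues $0$ and $\pm D(q)$. Hence
\begin{equation}\label{eq:Fstar}
\lim_{L\to\infty}\tau_L|\Omega(\omega^\pm)|=F_*:=\frac13\int D(q)\dd q ,
\end{equation}
and $\cS(q)$ is the symbol of $\re(\bar\omega^+Q\omega^+)+|\Omega(\omega^+)|$. If the minimum in \eqref{eq:heur} is attained at $\omega^\pm$, we obtain \eqref{eq:energy}. To study this minimum we use the operators
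\[ Y_w=QwP, \]
which depend linearly on the function $w$.

\begin{lemma}\label{lm:proj}
On the torus, $\tr|\Omega(\omega)|=\tr|Y_{\omega^2}|$ whenever $|\omega|=1$.
\end{lemma}
\begin{proof}
We have $2i\Omega(\omega)=P_1-P_2$, with the projections $P_1=\bar\omega P\omega$ and $P_2=\omega P\bar\omega$. The operator $(P_1-P_2)^2$ commutes with $P_1$, and it is the sum of $P_1(1-P_2)P_1$ and $(1-P_1)P_2(1-P_1)$. Thus
\[ \tr|P_1-P_2|=\tr|(1-P_2)P_1|+\tr|(1-P_1)P_2|=\tr|Q\bar\omega^2P|+\tr|Q\omega^2P| . \]
The last two terms are equal, by complex conjugation.
\end{proof}

The next lemma will allow us to pass between tori and the infinite lattice.

\begin{lemma}\label{lm:loc}
Let $g$ be continuous on $[0,1]$ and let $\theta>0$. There is a continuous function $\Phi$ of the values of $w$ at finitely many sites such that
\[ \big|\tau\big(g(Y_w^*Y_w)\big)-\Av_x\Phi(w_{\cdot+x})\big|\leq\theta \]
for all periodic $w$ with $|w|\leq1$. The same bound holds, with the same $\Phi$, on every torus whose shortest period is sufficiently large, even if $P$ and $Q$ are replaced by other projections at $k=0$.
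\end{lemma}
\begin{proof}
We can assume that $g$ is a polynomial. Let $P^R$ be the Fej\'er mean of order $R$ of the symbol of $P$. This is a real, translation invariant operator of finite range, with $0\leq P^R\leq1$, and $\|P-P^R\|_2\to0$ as $R\to\infty$. On a torus, $\|P-P^R\|_2^2$ is a Riemann sum of a bounded function which is continuous away from $k=0$, so it converges to its value on the infinite lattice. Replacing $P$ and $Q$ by $P^R$ and $1-P^R$ changes the trace per site by at most a $g$-dependent multiple of $\|P-P^R\|_2$, plus a term from $k=0$ which vanishes as the torus grows. After this replacement, each diagonal entry depends only on $w$ in a bounded neighbourhood, in the same way on the infinite lattice and on all large tori.
\end{proof}

\section{Minimization of the zero-point energy}\label{sec:zpe}

In this section $w$ and $\omega$ are periodic functions on the infinite lattice, with arbitrary periods. We set
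\[ F(w)=\tau|Y_w| . \]
Then $|F(w)-F(w')|\leq\Av|w-w'|$. Since $(\omega^\pm)^2=\omega^\mp$, Lemma \ref{lm:proj}, Lemma \ref{lm:loc} and \eqref{eq:Fstar} give $F(\omega^\pm)=F_*$.

Consider the reflections in the lines formed by the edges of $\bT$. They preserve the direction of travel along each edge and the function $e^{iK\cdot x}$, and they reverse $\sgn(\alpha)$. The functions on the sites which are invariant under all these reflections are the linear combinations of $1$, $\omega^+$ and $\omega^-$. For every triangle $\alpha$, exactly one of them coincides with $w$ on $\alpha$, and we call it $w^\alpha$.

Each edge $e$ is the common side of two triangles. The reflection in $e$ exchanges their other sides, and groups them in two \emph{mirror pairs}. We define
\[ \fm(w)=\Av_{\text{mirror pairs }\{f,f'\}}|w_f-w_{f'}|^2,\qquad\sigma(w)^2=\Av_\alpha|(Bw)_\alpha|^2 . \]
For a colouring, $\sigma=0$ and $\fm$ is proportional to the density of domain walls between $\sqrt3\times\sqrt3$ patterns.

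\begin{proposition}\label{prop:zpe}
For every periodic $\omega$ with $|\omega|=1$, we have
\begin{equation}\label{eq:zpe}
F(\omega^2)\geq F_*+c\,\fm(\omega)^{3/2}-C\sigma(\omega).
\end{equation}
\end{proposition}

To prove Prop. \ref{prop:zpe}, we write
\begin{equation}\label{eq:Flambda}
F(w)=\frac1\pi\int_0^\infty F_\lambda(w)\dd\lambda,\qquad F_\lambda(w)=\tau\log\big(1+\lambda^{-2}Y_w^*Y_w\big),
\end{equation}
and we treat each $\lambda$ separately. A \emph{strip} $S$ is the region between two consecutive parallel lines of $\bT$, including its boundary. We denote by $w^S$ the function which equals $w$ on $S$ and is invariant under the reflections in all lines parallel to $S$. It is again periodic.

\begin{lemma}\label{lm:strip}
Let $|w|\leq1$ and $\lambda>0$. Averaging over the strips parallel to any one of the vectors $v_j$, we have $F_\lambda(w)\geq\Av_SF_\lambda(w^S)$.
\end{lemma}
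\begin{proof}
We take $j=1$ and work on the torus with periods $nv_1$ and $n(v_2-v_3)$, where $n$ is such that $w$ is $n\bT$-periodic. This torus consists of $2n$ strips $S_1,\dots,S_{2n}$. For $\mu>0$, let $\Delta_1=\tilde\nabla^*\tilde\nabla+\mu$, $\Delta_2=\nabla^*\nabla+\mu$ and $M=\tilde\nabla^*w\nabla$. We consider the integral
\[ Z(w)=\int\exp\Big(-\lambda\langle\chi,\Delta_1\chi\rangle-\lambda\langle\varphi,\Delta_2\varphi\rangle-2i\im\langle\chi,M\varphi\rangle\Big)\dd\chi\dd\varphi \]
over complex fields $\chi$ on the triangles and $\varphi$ on the vertices. The quadratic form in the exponent has a positive definite real part. Evaluating the Gaussian integral and taking a Schur complement, we find
\begin{equation}\label{eq:Z}
\frac{Z(0)}{Z(w)}=\det\big(1+\lambda^{-2}\Delta_2^{-1/2}M^*\Delta_1^{-1}M\Delta_2^{-1/2}\big).
\end{equation}
As $\mu\to0$, the operators $\tilde\nabla\Delta_1^{-1/2}$ and $\nabla\Delta_2^{-1/2}$ converge to partial isometries onto the ranges of $\tilde\nabla$ and $\nabla$. The projection onto the first range is $Q$. The projection $P'$ onto the second differs from $P$ only at $k=0$. Hence \eqref{eq:Z} converges to $\det(1+\lambda^{-2}(QwP')^*QwP')$.

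Next we factorize $Z(w)$ over the strips. The coupling
\begin{equation}\label{eq:coupling}
\langle\chi,M\varphi\rangle=\sum_\alpha\sgn(\alpha)\,\bar\chi_\alpha\sum_{e\in\alpha}w_e(\nabla\varphi)_e
\end{equation}
is a sum over triangles. For each edge $e$ parallel to $v_1$, separating two triangles $\alpha$ and $\beta$, we introduce a variable $\xi_e\in\C$ through
\[ e^{-\lambda|\chi_\alpha-\chi_\beta|^2}=\frac{4\lambda}\pi\int e^{-2\lambda|\chi_\alpha-\xi_e|^2-2\lambda|\chi_\beta-\xi_e|^2}\dd\xi_e . \]
Each line now carries the variables $\varphi$ and $\xi$. The terms in the exponent which involve only the values of $\varphi$ on one line are shared equally between the two adjacent strips. Every other term belongs to a single strip. Integrating out $\chi$ in the strip $S$, we obtain a kernel $\cT_S$, which depends on the variables of the two boundary lines of $S$. It is square integrable, because $\mu>0$. With a constant $Z_0>0$ independent of $w$,
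\[ Z(w)=Z_0\tr\big(\cT_{S_1}\cT_{S_2}\cdots\cT_{S_{2n}}\big). \]
Suppose that $w$ on the strip $S'$ is the mirror image of $w$ on the adjacent strip $S$. The reflection preserves the real part of the exponent and commutes with $\nabla$, but it changes the sign of \eqref{eq:coupling} because of the factor $\sgn(\alpha)$. Therefore $\cT_{S'}=\cT_S^*$, and $Z(w^S)=Z_0\tr(\cT_S\cT_S^*)^n$. H\"older's inequality for Schatten norms gives
\[ Z(w)\leq\prod_{i=1}^{2n}Z(w^{S_i})^{1/2n}. \]
We take logarithms, let $\mu\to0$ and divide by the number of sites. The claim follows from Lemma \ref{lm:loc}, as $n\to\infty$.
\end{proof}

A finite number of applications of Lemma \ref{lm:strip} need not produce a fully invariant function. However, the iteration converges, and it leads to the following chessboard estimate.

\begin{lemma}\label{lm:chess}
For $|w|\leq1$ and $\lambda>0$, we have $G_\lambda(w):=F_\lambda(w)-\Av_\alpha F_\lambda(w^\alpha)\geq0$.
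\end{lemma}
\begin{proof}
If $\beta$ is obtained from a triangle $\alpha\subset S$ by reflections in lines parallel to $S$, then $(w^S)^\beta=w^\alpha$. Hence the second term of $G_\lambda$ is unchanged on average when $w$ is replaced by $w^S$, and Lemma \ref{lm:strip} implies
\begin{equation}\label{eq:iter}
G_\lambda(w)\geq\Av_SG_\lambda(w^S).
\end{equation}
Call an edge defective if $w$ takes different values on one of its mirror pairs. Let $d_j(w)$ be the fraction of defective edges among those parallel to $v_j$, and let $d=d_1+d_2+d_3$. For $S$ parallel to $v_1$, we have
\[ d_1(w^S)=0,\qquad d_2(w^S)=d_3(w^S),\qquad\Av_S\,d(w^S)=d_2(w)+d_3(w). \]
The last identity holds because both triangles adjacent to a transversal edge lie in the same strip. We apply \eqref{eq:iter} repeatedly, with strips parallel to $v_1$ and to $v_2$ in turn. From the second step on, each step halves the mean of $d$. Thus $G_\lambda(w)$ is bounded below by averages of $G_\lambda(w')$ over periodic functions $w'$, for which the mean of $d(w')$ is arbitrarily small.

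It remains to show that, for every $\theta>0$,
\begin{equation}\label{eq:cont}
|G_\lambda(w')|\leq2\theta+C_{\theta,\lambda}\,d(w').
\end{equation}
Let $\Phi$ be the function that Lemma \ref{lm:loc} associates with $F_\lambda$. We can replace it by its average over the translations by $0$, $v_1$ and $2v_1$. Then, for a reflection invariant $w''$, the number $\Phi(w''_{\cdot+x})$ does not depend on $x$, and it is within $\theta$ of $F_\lambda(w'')$. If there are no defective edges in a sufficiently large ball around $x$, then $\Phi(w'_{\cdot+x})=\Phi((w')^\alpha_{\cdot+x})$ for the triangles $\alpha$ touching $x$. The density of the remaining vertices is at most a multiple of $d(w')$. This proves \eqref{eq:cont}.
\end{proof}

To estimate the cost of defects we use the region of large $\lambda$. Let
\[ F^{(2)}(w)=\tau(Y_w^*Y_w),\qquad G^{(2)}(w)=F^{(2)}(w)-\Av_\alpha F^{(2)}(w^\alpha). \]
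For $|w|\leq1$ we have $\|Y_w\|\leq1$. Since $s-s^2/2\leq\log(1+s)\leq s$ for $s\geq0$, it follows that
\begin{equation}\label{eq:large}
\big|G_\lambda(w)-\lambda^{-2}G^{(2)}(w)\big|\leq\lambda^{-4}/2 .
\end{equation}
By Lemma \ref{lm:chess}, the Hermitian form $G^{(2)}$ is therefore non-negative. The next lemma shows that it controls $\fm$.

\begin{lemma}\label{lm:quad}
For every periodic $w$, we have $\fm(w)\leq C\big(G^{(2)}(w)+\sigma(w)^2\big)$.
\end{lemma}
\begin{proof}
\textit{Step 1.} We have $F^{(2)}(w)=\frac13\Av|w|^2-\Av_e\sum_fP_{ef}^2\,\bar w_ew_f$, and $\sum_fP_{ef}^2=P_{ee}=1/3$. Thus $G^{(2)}$ is translation invariant, with a summable kernel. Its symbol $\hat G(k)$ is a continuous $3\times3$ matrix. It is non-negative for rational $k$, and hence for all $k$.

If $Bw=0$, each $w^\alpha$ is a combination of $\omega^+$ and $\omega^-$. These have different momenta and the same value of $F^{(2)}$. Therefore $G^{(2)}(w)=F^{(2)}(w)-F^{(2)}(\omega^+)\Av|w|^2$. For $k\neq0$, this gives
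\[ \langle u(k),\hat G(k)u(k)\rangle=T(K)-T(k),\qquad T(k)=\int\Big(\sum_ju_j(k)u_j(k')u_j(k'')\Big)^2\dd k', \]
where $k''=-k-k'$. We set $\Theta(k)=\Delta(k)(T(K)-T(k))\geq0$, with $\Theta(0)=0$. Let $\gamma(k)=\sum_j\sin k_j$. From the identity $4\sin\frac a2\sin\frac b2\sin\frac{a+b}2=\sin a+\sin b-\sin(a+b)$, we obtain
\begin{equation}\label{eq:DT}
\Delta(k)T(k)=4\int\frac{\big(\gamma(k)+\gamma(k')+\gamma(k'')\big)^2}{\Delta(k')\Delta(k'')}\dd k' .
\end{equation}
The integrand is bounded, by Cauchy-Schwarz.

\textit{Step 2.} We use the coordinates $k_1=p$, $k_2=-p/2+\vartheta$, $k_3=-p/2-\vartheta$, with $p\in[-\pi,\pi]$, and we put $z=\cos\vartheta$. Then
\[ \Delta(k)=6-2\cos p-4z\cos\frac p2,\qquad\gamma(k)=\sin p-2z\sin\frac p2 . \]
We claim that $\Theta$ is concave as a function of $z$. For $p\notin\pi\Z$, we can write
\[ \gamma(k)=\frac12\tan\frac p2\;\Delta(k)+\beta(p),\qquad\frac1{\Delta(k)}=g(p)\sum_{n\in\Z}\rho(p)^{|n|}e^{in\vartheta}, \]
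where $g(p)>0$, $-1<\rho(p)<1$, and
\[ \beta(p)=-4\tan\frac p2\,\sin^2\frac p2,\qquad\rho(p)+\frac1{\rho(p)}=\frac4{\cos(p/2)}-2\cos\frac p2 . \]
We insert these formulas for $k'$ and $k''$ in \eqref{eq:DT}, and we integrate over $\vartheta'$ at fixed $p'$ and $p''=-p-p'$. All terms in which a factor $\Delta(k')$ or $\Delta(k'')$ cancels produce affine functions of $z$. The remaining term is a convolution of two Poisson kernels. For all but finitely many $p'$, the mean of the integrand over $\vartheta'$ is therefore
\[ I(z)=g(p')g(p'')(1-r^2)\frac{(b-az)^2}{1+r^2-2rz}+(\text{affine function of }z), \]
with $r=\rho(p')\rho(p'')$, $a=2\sin(p/2)$ and $b=\sin p+\beta(p')+\beta(p'')$. It follows that
\[ I''(z)=\frac{2\,W(p,p')}{(1+r^2-2rz)^3}\geq\frac{W(p,p')}{32},\qquad W(p,p')=g(p')g(p'')(1-r^2)\big(a(1+r^2)-2rb\big)^2 . \]
Since $\Delta(k)$ is affine in $z$, integration over $p'$ yields
\begin{equation}\label{eq:concave}
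\Theta(p,z)\geq\frac{1+z}2\Theta(p,1)+\frac{1-z}2\Theta(p,-1)+\frac{1-z^2}{32\pi}\int_{-\pi}^\pi W(p,p')\dd p' .
\end{equation}
For $p\neq0$, we evaluate $W$ at $p'=p''=-p/2$. With $s=\cos^2(p/4)$, we find
\[ \frac ba=2s-3+\frac2s,\qquad\frac{1+r^2}{2r}=\frac{\rho(p')^2+\rho(p')^{-2}}2=2s-9+\frac8s . \]
These two numbers differ by $6/s-6>0$, so that $W(p,-p/2)>0$. By continuity of $W$ near this point, the integral in \eqref{eq:concave} is bounded below by a positive constant, locally uniformly in $p\neq0$.

\textit{Step 3.} By \eqref{eq:concave} and by rotation symmetry, $\Theta(k)=0$ implies that for each $j$ either $k_j\equiv0$ or $k_{j+1}\equiv k_{j+2}$, modulo $2\pi$ and with cyclic indices. If one $k_j$ vanishes, these conditions force $k=0$. Otherwise all $k_j$ are congruent, and $k=\pm K$. Moreover, near $\pm K$,
\begin{equation}\label{eq:hess}
\Theta(k)\geq c\sum_j\sin^2\frac{k_{j+1}-k_{j+2}}2\geq c\,|k\mp K|^2 .
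\end{equation}
To deal with $k=0$, we use \eqref{eq:concave} at $p=0$, where $\Delta(k)=4(1-z)$. On this line it gives $T(K)-T(k)\geq\Theta(0,-1)/8$. The right side is positive, because $(p,z)=(0,-1)$ is none of the points $0,\pm K$. Letting $k\to0$ along the line, we see that $\hat G(0)$ is positive on the vector $(0,1,-1)$. By the symmetries of the lattice, $\hat G(0)$ commutes with all permutation matrices. It is therefore positive definite on the kernel of $h(0)$.

\textit{Step 4.} We have shown that the continuous matrix $\hat G(k)+h(k)$ is positive definite for all $k\neq\pm K$. Near $\pm K$, we decompose $y\in\C^3$ as $y=y_0u(k)+y_\perp$, with $y_\perp$ orthogonal to $u(k)$. There $\langle y,h(k)y\rangle\geq c|y_\perp|^2$. Since $\hat G\geq0$, \eqref{eq:hess} also implies $\langle y,\hat G(k)y\rangle\geq c|k\mp K|^2|y_0|^2-C|y_\perp|^2$. Thus
\[ |k\mp K|^2|y_0|^2+|y_\perp|^2\leq C\big\langle y,(\hat G(k)+h(k))y\big\rangle . \]
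The map $w\mapsto(w_f-w_{f'})$, with $\{f,f'\}$ running over the mirror pairs, has a smooth symbol and annihilates $\omega^\pm$. Hence, near $\pm K$, the symbol of the form $\fm$ is bounded by a multiple of the left side. Away from $\pm K$ it is bounded. The lemma follows by decomposing $w$ into Bloch waves.
\end{proof}

We can now combine these bounds.

\begin{proof}[Proof of Prop. \ref{prop:zpe}]
If three numbers of modulus one have a sum of modulus $s$, they lie within distance $Cs$ of three numbers of modulus one with vanishing sum. Indeed, two of them have a sum of modulus $1+O(s)$, so they form an angle $\pm2\pi/3+O(s)$, and the third is minus their sum up to an error $s$. Thus, for every $\alpha$, there are a phase and a sign such that
\begin{equation}\label{eq:round}
\sup_e|\omega^\alpha_e-e^{i\theta}\omega_e^\pm|\leq C|(B\omega)_\alpha| .
\end{equation}
Let $w=\omega^2$. Squaring, we obtain $\sigma(w)\leq C\sigma(\omega)$ and $\Av_\alpha F(w^\alpha)\geq F_*-C\sigma(\omega)$.

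By \eqref{eq:large}, we have $G_\lambda(w)\geq G^{(2)}(w)/(2\lambda^2)$ for $\lambda\geq G^{(2)}(w)^{-1/2}$. For smaller $\lambda$, we use Lemma \ref{lm:chess}. With \eqref{eq:Flambda}, we arrive at
\begin{equation}\label{eq:FG}
F(w)\geq F_*+\frac1{2\pi}G^{(2)}(w)^{3/2}-C\sigma(\omega).
\end{equation}
Finally, let $\{f,f'\}$ be a mirror pair of the edge $e$ between $\alpha$ and $\beta$, and let $s=|(B\omega)_\alpha|+|(B\omega)_\beta|$. Both $\omega_f/\omega_e$ and $\omega_{f'}/\omega_e$ are within $Cs$ of $e^{2\pi i/3}$ or of $e^{-2\pi i/3}$, so that $|\omega_f+\omega_{f'}|\geq1-Cs$. Hence $|\omega_f-\omega_{f'}|\leq2|w_f-w_{f'}|+Cs$. Together with Lemma \ref{lm:quad}, this gives $\fm(\omega)\leq C(G^{(2)}(w)+\sigma(\omega)^2)$. Inserting in \eqref{eq:FG} and using $\sigma(\omega)\leq3$, we obtain \eqref{eq:zpe}.
\end{proof}

\section{Upper bound on the energy}

We test $H_N$ on a Bogoliubov state in the flat band, built on the condensate $\omega^+$.

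\begin{proposition}\label{prop:up}
In every ground state of $H_N$, we have
\begin{equation}\label{eq:up}
\frac{\langle\cK\rangle}{|\Lambda|}\leq\frac{U\nu}2\Big(\frac23+F_*+C\nu^{-1/4}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Let $\omega=\omega^+$. By Takagi's factorization of complex symmetric matrices \cite[Section 4.4]{HJ}, the range of $P$ has an orthonormal basis $(f_i)$ with
\[ \sum_e\bar\omega_e^2f_i(e)f_j(e)=s_i\delta_{ij}, \]
where $s_i\in[0,1]$ are the singular values of $P\bar\omega^2P$. By Lemma \ref{lm:proj}, $\sum_i(1-s_i^2)^{1/2}=\tr|\Omega(\omega)|$. We define $r_i\geq0$ by $\tanh(2r_i)=(1-\nu^{-1/2})s_i$. Then $\cosh(2r_i)\leq\nu^{1/4}$ and
\[ \cosh(2r_i)-s_i\sinh(2r_i)\leq\big(1-(1-\nu^{-1/2})^2s_i^2\big)^{1/2}\leq(1-s_i^2)^{1/2}+2\nu^{-1/4}. \]
In the Fock space over $\ell^2(\Lambda)$, let
\[ \xi=\prod_ie^{\frac{r_i}2(a(f_i)^2-a^\dagger(f_i)^2)}|0\rangle,\qquad\xi'=e^{\sqrt{\nu'}(a^\dagger(\omega)-a(\omega))}\xi,\qquad\nu'=\nu+1 . \]
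All particles of $\xi'$ are in the flat band. The Weyl operator maps $n_e-\nu'$ to $\sqrt{\nu'}(\bar\omega_ea_e+\omega_ea_e^\dagger)+n_e$. In the quasi-free state $\xi$, odd monomials have zero expectation. Moreover $\langle\xi,n_e\xi\rangle\leq\nu^{1/4}$, and so $\|n_e\xi\|^2\leq C\nu^{1/2}$ by Wick's theorem. Therefore
\begin{equation}\label{eq:V}
\begin{split}
V:=\sum_e\|(n_e-\nu')\xi'\|^2&=\nu'\Big(\tr Q+\sum_i\big[\cosh(2r_i)-s_i\sinh(2r_i)\big]\Big)+\sum_e\|n_e\xi\|^2\\
&\leq\nu|\Lambda|\Big(\frac23+F_*+C\nu^{-1/4}\Big),
\end{split}
\end{equation}
where we used \eqref{eq:Fstar}.

We still have to fix the number of particles. The state $\xi'$ is a product over the modes $f_i$. Its particle number has a mean between $\nu'|\Lambda|$ and $(\nu'+\nu^{1/4})|\Lambda|$ and, for fixed $\nu$, a variance of order $|\Lambda|$. By Chebyshev's inequality, there is an integer $N'$ with $N\leq N'\leq(\nu+2+\nu^{1/4})|\Lambda|$ such that, in the normalized $N'$-particle component of $\xi'$, the expectation $V'$ of $\sum_e(n_e-\nu')^2$ is at most $(1+o(1))V$. Since $\sum_e(n_e-N'/|\Lambda|)^2\leq\sum_e(n_e-\nu')^2$ in this sector, the expectation of $\sum_en_e(n_e-1)$ is at most $V'+N'^2/|\Lambda|-N'$. Tracing out $N'-N$ particles multiplies it by $N(N-1)/(N'(N'-1))$, and the kinetic energy remains zero. Hence
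\[ \frac{2E_N}{U|\Lambda|}\leq\frac V{|\Lambda|}+\nu^2-\frac{\nu^2}{\nu+2+\nu^{1/4}}+o(1)\leq\frac V{|\Lambda|}+\nu^2-\nu+C\nu^{1/4}. \]
With \eqref{eq:K} and \eqref{eq:V}, this proves \eqref{eq:up}.
\end{proof}

\section{Expansion around a random condensate}

Let $\psi$ be a normalized ground state of $H_N$. Prop. \ref{prop:up} provides the a-priori bounds
\begin{equation}\label{eq:apriori}
\Av_e\|(n_e-\nu)\psi\|^2\leq C\nu,\qquad\Av_\alpha\|A_\alpha\psi\|^2\leq C\eps .
\end{equation}
To associate a condensate with $\psi$, we attach to every site two auxiliary bosonic modes $c_e$ and $c_e'$, and we let $\Psi$ be the product of $\psi$ with their vacuum. With $\eta=\nu^{-1/4}$, we define
\[ \tilde a_e=\sqrt{1-\eta}\,a_e+\sqrt\eta\,c_e,\qquad\tilde c_e=\sqrt\eta\,a_e-\sqrt{1-\eta}\,c_e,\qquad\zeta_e=\sqrt{\frac{1-\eta}\eta}\,\big(\tilde c_e+c_e'^\dagger\big). \]
The families $\tilde a$, $\tilde c$ and $c'$ are independent bosonic modes. The operators $\zeta_e$ and $\zeta_e^\dagger$ commute with each other and with all $\tilde a_f$ and $\tilde a_f^\dagger$. In fact, the Fock space of $\tilde c$ and $c'$ can be identified with $L^2(\C^\Lambda)$ in such a way that the $\zeta_e$ are the coordinate functions. Thus $\Psi$ determines a probability measure for $\zeta\in\C^\Lambda$, with expectation $\bE$, and for almost every $\zeta$ a unit vector $\psi_\zeta$ in the Fock space of $\tilde a$. This vector has at most $N$ particles. Our random condensate is
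\[ \omega_e=\zeta_e/|\zeta_e| . \]
We also set $\kappa=\eps^{1/3}$, $Q_\kappa=1-P_\kappa$ and $\Omega_\kappa=\im(\bar\omega P_\kappa\omega)$.

\begin{proposition}\label{prop:lin}
We have $\bE\,\sigma(\omega)^2\leq C\nu^{-3/4}$. Moreover, there is a real symmetric matrix $\Gamma$, depending on $\zeta$, such that $\Gamma\pm i\Omega_\kappa\geq0$ and, for all sites $e,f$,
\begin{equation}\label{eq:lin}
\Big|\Av_x\frac{\langle(n_{e+x}-\nu)(n_{f+x}-\nu)\rangle}\nu-\bE\Av_x\big(\Gamma+\re(\bar\omega Q_\kappa\omega)\big)_{e+x,f+x}\Big|\leq C\delta .
\end{equation}
\end{proposition}

To show Prop. \ref{prop:lin}, we linearize $\tilde n_e=\tilde a_e^\dagger\tilde a_e$ in the operators $b_e=\tilde a_e-\zeta_e$. With $\tilde\nu=(1-\eta)\nu$, let
\[ X_e=\tilde\nu^{-1/2}\big(|\zeta_e|^2-\tilde\nu\big)+\bar\omega_eb_e+\omega_eb_e^\dagger . \]
For a family of operators $(O_e)$, we write $\tn{O}^2=\Av_e\|O_e\Psi\|^2$.

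\begin{lemma}\label{lm:meas}
We have
\begin{gather}
\bE\Av_e|\tilde\nu^{-1/2}\zeta_e-\omega_e|^m\leq C\nu^{-3/4}\quad(m=2,4),\qquad\tn{\nu^{-1/2}a-\omega}\leq C\nu^{-3/8},\label{eq:meas1}\\
\tn{\tilde\nu^{-1/2}(\tilde n-\tilde\nu)-X}\leq C\nu^{-1/4}.\label{eq:meas2}
\end{gather}
\end{lemma}
\begin{proof}
The operators
\[ g_e:=\zeta_e-\sqrt{1-\eta}\,a_e=\sqrt{\frac{1-\eta}\eta}\,\big(c_e'^\dagger-\sqrt{1-\eta}\,c_e\big),\qquad b_e=\eta^{-1/2}\big(c_e-\sqrt{1-\eta}\,c_e'^\dagger\big) \]
act only on the auxiliary modes. A product of $m\leq3$ such operators or their adjoints maps the vacuum to a vector of norm at most $C\eta^{-m/2}$. From
\[ |\zeta_e|^2-\tilde\nu=(1-\eta)(n_e-\nu)+\sqrt{1-\eta}\,(a_e^\dagger g_e+g_e^\dagger a_e)+g_e^\dagger g_e \]
and \eqref{eq:apriori}, we therefore obtain
\begin{equation}\label{eq:zeta}
\tn{|\zeta|^2-\tilde\nu}\leq C\nu^{5/8},\qquad\tn{(|\zeta|^2-\tilde\nu)b}+\tn{(|\zeta|^2-\tilde\nu)b^\dagger}\leq C\nu^{3/4}.
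\end{equation}
For $s\geq0$, both $|s-1|$ and $|s-1|^2$ are bounded by $|s^2-1|$. Taking $s=\tilde\nu^{-1/2}|\zeta_e|$ gives the first bound in \eqref{eq:meas1}. The second follows from $\nu^{-1/2}a_e=\tilde\nu^{-1/2}(\zeta_e-g_e)$. Finally,
\[ \tilde\nu^{-1/2}(\tilde n_e-\tilde\nu)-X_e=(\tilde\nu^{-1/2}|\zeta_e|-1)(\bar\omega_eb_e+\omega_eb_e^\dagger)+\tilde\nu^{-1/2}b_e^\dagger b_e , \]
and \eqref{eq:meas2} follows from \eqref{eq:zeta} and $\tn{b^\dagger b}\leq C\nu^{1/4}$.
\end{proof}

\begin{proof}[Proof of Prop. \ref{prop:lin}]
The bound on $\sigma(\omega)$ follows from \eqref{eq:meas1} and \eqref{eq:apriori}. Since
\[ (\tilde n_e-\tilde\nu)\Psi=(1-\eta)(n_e-\nu)\Psi+\sqrt{\eta(1-\eta)}\,c_e^\dagger a_e\Psi , \]
we have
\[ \tilde\nu^{-1}\langle\Psi,(\tilde n_e-\tilde\nu)(\tilde n_f-\tilde\nu)\Psi\rangle=(1-\eta)\nu^{-1}\langle(n_e-\nu)(n_f-\nu)\rangle+\delta_{ef}\,\eta\,\nu^{-1}\langle n_e\rangle . \]
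By \eqref{eq:apriori} and \eqref{eq:meas2}, we conclude that $\tn X\leq C$, and that the first term in \eqref{eq:lin} equals $\Av_x\langle X_{e+x}\Psi,X_{f+x}\Psi\rangle$, up to an error $C\nu^{-1/4}$.

We now separate the modes with kinetic energy larger than $t\kappa$. Let
\[ d_e=\sum_f(Q_\kappa)_{ef}\,\tilde a_f,\qquad X_e''=\bar\omega_ed_e+\omega_ed_e^\dagger,\qquad X_e'=X_e-X_e'' . \]
From $Q_\kappa\leq h/\kappa$, $c_e\Psi=0$ and \eqref{eq:apriori}, we find $\tn d^2\leq C\eps/\kappa=C\eps^{2/3}$. Hence also $\tn{d^\dagger}+\tn{X'}\leq C$. We have $[d_e,X_f]=(Q_\kappa)_{ef}\omega_f=[d_e,X_f'']$, so that $X'$ commutes with $d$, $d^\dagger$ and $X''$. Since the $X_e$ commute with each other,
\[ [X_e',X_f']=-[X_e'',X_f'']=2i(\Omega_\kappa)_{ef}. \]
We define $\Gamma_{ef}=\re\langle X_e'\psi_\zeta,X_f'\psi_\zeta\rangle$. Then $\Gamma+i\Omega_\kappa$ is the Gram matrix of the vectors $X_e'\psi_\zeta$. It is non-negative, and so is its complex conjugate; this is Robertson's form of the uncertainty principle \cite{Rob}.

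In the product $X_eX_f=(X'_e+X_e'')(X_f'+X_f'')$, we move all $d$ to the right and all $d^\dagger$ to the left. This yields $X_e'X_f'+(\bar\omega Q_\kappa\omega)_{ef}$, plus terms with at least one $d$ on the right or one $d^\dagger$ on the left. After averaging over translations, the expectation of these terms is bounded by
\[ C\,\tn d\,\big(\tn{X'}+\tn d+\tn{d^\dagger}\big)\leq C\eps^{1/3}. \]
Taking real parts proves \eqref{eq:lin}.
\end{proof}

\section{Local BEC and proof of Theorems \ref{thm:energy} and \ref{thm:bec}}

We first use Prop. \ref{prop:zpe} and Prop. \ref{prop:lin} to obtain a lower bound matching \eqref{eq:up}.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $E_+=\mathbf 1(i\Omega_\kappa>0)$ and $E_-=1-E_+$. Then
\begin{equation}\label{eq:split}
\Gamma-|\Omega_\kappa|=(\Gamma-i\Omega_\kappa)E_++(\Gamma+i\Omega_\kappa)E_- .
\end{equation}
Both terms on the right have non-negative trace, so that $\tau_L(\Gamma-|\Omega_\kappa|)\geq0$. We regard $\omega$ as a periodic function on the infinite lattice. By \eqref{eq:dos}, Lemma \ref{lm:proj}, Lemma \ref{lm:loc} (which is uniform in $\omega$) and Prop. \ref{prop:zpe},
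\[ \tau_L|\Omega_\kappa|\geq F(\omega^2)-C\delta\geq F_*+c\,\fm(\omega)^{3/2}-C\sigma(\omega)-C\delta . \]
Moreover $\tau_L(Q_\kappa)\geq2/3-C\delta$ and $\bE\,\sigma(\omega)\leq C\delta$. We drop the kinetic energy in \eqref{eq:K}, and we apply \eqref{eq:lin} with $e=f$ to each of the three sites of a unit cell. We obtain
\begin{equation}\label{eq:low}
\frac2{U\nu}\frac{\langle\cK\rangle}{|\Lambda|}\geq\frac23+F_*+\bE\,\tau_L(\Gamma-|\Omega_\kappa|)+c\,\bE\,\fm(\omega)^{3/2}-C\delta .
\end{equation}
Together with Prop. \ref{prop:up}, this shows that $\langle\cK\rangle/|\Lambda|=\frac{U\nu}2(\frac23+F_*+O(\delta))$. By \eqref{eq:K} and \eqref{eq:Fstar}, this is \eqref{eq:energy}.
\end{proof}

Comparing \eqref{eq:low} with \eqref{eq:up}, we also learn that
\begin{equation}\label{eq:small}
\bE\,\fm(\omega)\leq C\delta^{2/3},\qquad\bE\,\tau_L(\Gamma-|\Omega_\kappa|)\leq C\delta,\qquad\bE\,\tau_L(\Gamma)\leq C .
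\end{equation}
The first bound implies that $\omega$ is locally close to a $\sqrt3\times\sqrt3$ state.

\begin{lemma}\label{lm:box}
Let $\ell\in3\bN$ and
\[ \varrho_x=\min_{\theta,\pm}\frac1{|W_x|}\sum_{e\in W_x}|\omega_e-e^{i\theta}\omega_e^\pm|^2 . \]
Then $\bE\Av_x\varrho_x\leq C\ell^2\delta^{2/3}$.
\end{lemma}
\begin{proof}
Fix a triangle $\alpha$ touching the origin. For $e\in W_0$, choose a chain of at most $C\ell$ adjacent triangles, leading from a triangle containing $e$ to $\alpha$. Reflecting $e$ successively in their common sides, we reach a side $e'$ of $\alpha$. At each step the site either stays fixed or moves to its partner in a mirror pair. Moreover $\omega^{\alpha+x}_{e+x}=\omega_{e'+x}$ for every $x$. By Cauchy-Schwarz,
\[ \Av_x|\omega_{e+x}-\omega_{e+x}^{\alpha+x}|^2\leq C\ell^2\fm(\omega). \]
With \eqref{eq:round}, we get $\Av_x\varrho_x\leq C(\ell^2\fm(\omega)+\sigma(\omega)^2)$. The claim follows from \eqref{eq:small} and Prop. \ref{prop:lin}.
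\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bec}]
\textit{Condensation.} For a family $O=(O_e)$, let
\[ O_x^\pm=\frac1{3\ell^2}\sum_{e\in W_x}\overline{\omega_e^\pm}\,O_e . \]
Then $\cN_x^\pm=3\ell^2(a_x^\pm)^\dagger a_x^\pm$. To avoid confusion with the states $\omega^\pm$, we write $Z_x^\pm$ for the averages obtained from $O=\omega$. The larger of $|Z_x^+|$ and $|Z_x^-|$ equals $1-\varrho_x/2$, while $|Z_x^+|^2+|Z_x^-|^2\leq1$ by Bessel's inequality. Hence
\begin{equation}\label{eq:Zs}
|Z_x^+|^2+|Z_x^-|^2\geq1-\varrho_x,\qquad|Z_x^+Z_x^-|^2\leq\varrho_x .
\end{equation}
By \eqref{eq:meas1}, $\Av_x\|(\nu^{-1/2}a_x^\pm-Z_x^\pm)\Psi\|^2\leq C\nu^{-3/4}$. Therefore
\[ \Av_x\frac{\langle\cN_x^++\cN_x^-\rangle}{3\nu\ell^2}\geq1-\bE\Av_x\varrho_x-C\nu^{-3/8}\geq1-C\ell^2\delta^{2/3}. \]
Since the two modes are orthogonal, $\langle\cN_x^+\cN_x^-\rangle=(3\ell^2)^2\|a_x^+a_x^-\psi\|^2$. The operators $g_e$ and $g_eg_f$ have zero expectation in the auxiliary vacuum. Thus the projection of $\zeta_x^+\zeta_x^-\Psi$ onto this vacuum is $(1-\eta)a_x^+a_x^-\Psi$. With \eqref{eq:meas1} and \eqref{eq:Zs}, we find
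\[ \Av_x\frac{\langle\cN_x^+\cN_x^-\rangle}{(3\nu\ell^2)^2}\leq\tilde\nu^{-2}\,\bE\Av_x|\zeta_x^+\zeta_x^-|^2\leq C\,\bE\Av_x\varrho_x+C\nu^{-3/4}\leq C\ell^2\delta^{2/3}. \]
This proves (a).

\textit{Density correlations.} For a matrix $A\geq0$ and a projection $E$, Cauchy-Schwarz gives $\tr|AE|\leq(\tr A)^{1/2}(\tr AE)^{1/2}$. Applying this to both terms in \eqref{eq:split}, and using \eqref{eq:small}, we obtain
\[ \bE\,\tau_L\big|\Gamma-|\Omega_\kappa|\big|\leq C\delta^{1/2}. \]
Any matrix $A$ satisfies $|\Av_xA_{e+x,f+x}|\leq3\tau_L|A|\leq3\|A\|_2$. Up to an error $C\delta^{1/2}$, we can therefore replace $\Gamma$ in \eqref{eq:lin} by $|\Omega_\kappa|$.

Given $\theta>0$, let $\mathfrak p$ be an even real polynomial with $|\mathfrak p(s)-|s||\leq\theta$ on $[-1,1]$. With $P^R$ as in the proof of Lemma \ref{lm:loc}, we define
\[ \cS_\theta(\omega)=1-\re(\bar\omega P^R\omega)+\mathfrak p\big(i\im(\bar\omega P^R\omega)\big). \]
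If $R$ is large enough, depending on $\theta$, then \eqref{eq:dos} implies that
\[ \big\|\re(\bar\omega Q_\kappa\omega)+|\Omega_\kappa|-\cS_\theta(\omega)\big\|_2\leq C\theta+C_\theta\kappa^{1/2}. \]
In the same way, $\cS_\theta(\omega^+)_{ef}$ differs by at most $C\theta$ from the integral in part (b). The entry $\cS_\theta(\omega)_{e+x,f+x}$ is a Lipschitz function of the values of $\omega$ in a box $W_{x+x_0}$, where $x_0$ and the side $\ell$ depend only on $\theta$, $e$ and $f$. It is unchanged if $\omega$ is multiplied by a constant phase or conjugated. On all constant phase multiples of $\omega^\pm$, it thus takes the value $\cS_\theta(\omega^+)_{ef}$. By Lemma \ref{lm:box},
\[ \bE\Av_x\big|\cS_\theta(\omega)_{e+x,f+x}-\cS_\theta(\omega^+)_{ef}\big|\leq C_{\theta,e,f}\,\delta^{1/3}. \]
For $\delta\leq1$, the quantity in part (b) is therefore at most $C\theta+C_{\theta,e,f}\,\delta^{1/3}$. Letting first $\delta\to0$ and then $\theta\to0$ completes the proof.
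\end{proof}

\end{document}
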